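\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{problem}[thm]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\probc}{\stackrel{\mathrm P}{\longrightarrow}}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\spl}{sp}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title[Box counting in critical random graphs]{Sharp box-counting asymptotics and Gaussian fluctuations for heavy-tailed critical random graphs}
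\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhamidi, van der Hofstad and Sen constructed the scaling limits of critical rank-one random graphs with degree exponent $\tau\in(3,4)$, and showed that it takes $\eps^{-(\tau-2)/(\tau-3)+o(1)}$ balls of radius $\eps$ to cover them. We determine this covering number down to its random fluctuations, for every entrance boundary $\vc\in\ell^3\setminus\ell^2$ of the multiplicative coalescent whose limit spaces are compact. For a component of mass $Z$ it is almost surely asymptotic to $ZK(\eps)$, where $\int_0^\infty(\psi(u)^2+4K(\eps)^2)^{-1/2}du=\eps$ and $\psi$ is the Laplace exponent associated with $\vc$. The error is asymptotically Gaussian, with an explicit variance of order $K(\eps)$. For the Norros--Reittu graph itself, we prove a law of large numbers and a central limit theorem at all radii $1\ll r\ll n^{(\tau-3)/(\tau-1)}$.
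\end{abstract}
\maketitle

\section{Introduction and results}

Large components of critical random graphs converge, after rescaling, to random fractals. For degree exponent $\tau\in(3,4)$ these fractals were constructed by Bhamidi, van der Hofstad and Sen \cite{BHS}, whose main theorem also identifies their Minkowski dimension. Broutin, Duquesne and Wang \cite{BDW1,BDW2} extended the convergence to general weights and computed the Hausdorff and packing dimensions.

A dimension describes the number of small balls in a minimal cover only on the logarithmic scale. A scaling limit, in turn, describes the finite graph only at distances comparable to its diameter. This paper is about the covering number itself, both in the limit and at the intermediate scales of the finite graph.

\medskip
\noindent{\bf Contributions of this paper:}
\begin{enumerate}[\upshape(i)]
\item {\bf General theory:} For every entrance boundary considered in \cite{BHS} that has compact limit spaces, we find the exact almost sure asymptotics of the covering numbers and prove a central limit theorem. No regular variation is assumed.
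\item {\bf Proof techniques:} We obtain an exact exponential identity for the greedy cover of a branching forest. We then show that passing from the forest to the graph costs less than one standard deviation.
\item {\bf Special case:} For the Norros--Reittu model the limiting constants are explicit, and both limit theorems hold for the finite graph at all intermediate radii.
\end{enumerate}

\noindent{\bf Organization of the paper:} Sections \ref{s:nr} and \ref{s:mc} state the results. Section \ref{s:def} sets up the objects used in the proofs, and Section \ref{s:disc} discusses related work. The proofs occupy Sections \ref{s:forest}--\ref{s:main}. Section \ref{s:open} lists open problems.

\medskip
\noindent{\bf Notation:} $\cN(M,\eps)$ is the least number of closed balls of radius $\eps$ that cover $M$. A graph is identified with its vertex set under the graph distance. Put $\phi(z)=e^{-z}-1+z$. Let $\psi$ be continuous on $[0,\infty)$ and eventually positive, with $\int^\infty du/\psi(u)<\infty$. For small $\eps$, define $K=K_\psi(\eps)>0$ and $V=V_\psi(\eps)$ by
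\begin{equation}\label{e:KV}
\int_0^\infty\frac{du}{\sqrt{\psi(u)^2+4K^2}}=\eps,\qquad
V=\frac{\int_0^\infty\psi(u)\,(\psi(u)^2+4K^2)^{-3/2}\,du}{2\int_0^\infty(\psi(u)^2+4K^2)^{-3/2}\,du}.
\end{equation}
The function $K_\psi$ is continuous and strictly decreasing, and $K_\psi(0+)=\infty$. Throughout, $(\chi_i)_{i\ge1}$ are independent standard Gaussians, independent of everything else. Sequences indexed by $i$ converge in the product topology.

\subsection{Rank-one random graph}\label{s:nr}
\subsubsection{Model formulation}
Let $W\ge0$ have distribution function $F$, and assume that
\begin{equation}\label{e:F}
x^{\tau-1}[1-F(x)]\to c_F\in(0,\infty)\ \text{ as }x\to\infty,\qquad \tau\in(3,4),\qquad \mu:=\E W=\E W^2 .
\end{equation}
Set
\[
p=\tau-2,\qquad \eta=\frac{\tau-3}{\tau-1},\qquad \rho=\frac{\tau-2}{\tau-1},\qquad \pi=\frac{\tau-2}{\tau-3}.
\]
Let $w_j=[1-F]^{-1}(j/n)$ and $\ell_n=\sum_{j\le n}w_j$, and fix $\lambda\in\mathbb R$. In the Norros--Reittu graph \cite{NR}, vertices $i\ne j$ are joined independently with probability $1-\exp(-(1+\lambda n^{-\eta})w_iw_j/\ell_n)$. Let $\cC_i$ be the component with the $i$th largest total weight, and $|\cC_i|$ its number of vertices.

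\subsubsection{Known results}
Multiply distances in $\cC_i$ by $n^{-\eta}$ and weights by $n^{-\rho}$. The result converges to a compact measured space $M_i^{\rm nr}(\lambda)$, whose mass $Z_i$ is also the limit of $n^{-\rho}|\cC_i|$. This was proved in \cite[Theorem 1.2]{BHS} under an additional assumption on the density of $F$, which was removed in \cite{BDW2}. Part (c) of that theorem states that $\cN(M_i^{\rm nr}(\lambda),\eps)=\eps^{-\pi+o(1)}$ almost surely.

\subsubsection{Our results}
With $\mathrm B$ the Beta function, define
\[
b=\frac{(\tau-1)\Gamma(2-\tau)c_F}{\mu},\qquad
\kappa=\frac{\big[\frac1{2p}\mathrm B\big(\frac1{2p},\frac12-\frac1{2p}\big)\big]^{\pi}}{2\,b^{1/(p-1)}},\qquad
\sigma^2=\frac{\Gamma(\frac12+\frac1{2p})\,\Gamma(1-\frac1{2p})}{\Gamma(\frac1{2p})\,\Gamma(\frac32-\frac1{2p})}.
\]
For $\psi(u)=bu^p$, the substitution $y=\psi(u)/2K$ in \eqref{e:KV} gives $K=\kappa\eps^{-\pi}$ and $V=\sigma^2K$.

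\begin{thm}[Covering numbers with degree exponent $\tau\in(3,4)$]\label{t:nr}
Assume \eqref{e:F} and fix $\lambda\in\mathbb R$.
\begin{enumerate}[\upshape(a)]
\item For every $i$ and every sequence $\omega_n\to\infty$,
\[
\sup_{\omega_n\le r\le n^\eta/\omega_n}\bigg|\frac{r^\pi\,\cN(\cC_i,r)}{|\cC_i|}-\kappa\bigg|\probc0 .
\]
\item For any integers $r_n\to\infty$ with $r_n=o(n^\eta)$, there are deterministic $\kappa_n\to\kappa$ such that
\[
\bigg(\frac{|\cC_i|}{n^\rho},\ \frac{\cN(\cC_i,r_n)-\kappa_nr_n^{-\pi}|\cC_i|}{\sigma\sqrt{\kappa\, r_n^{-\pi}|\cC_i|}}\bigg)_{i\ge1}\convd(Z_i,\chi_i)_{i\ge1}.
\]
\item Almost surely, $\eps^\pi\cN(M_i^{\rm nr}(\lambda),\eps)\to\kappa Z_i$ as $\eps\downarrow0$. Moreover, with $\psi(u)=bu^p-\lambda u$,
\[
\bigg(Z_i,\ \frac{\cN(M_i^{\rm nr}(\lambda),\eps)-Z_iK_\psi(\eps)}{\sigma\sqrt{\kappa Z_i\eps^{-\pi}}}\bigg)_{i\ge1}\convd(Z_i,\chi_i)_{i\ge1}.
\]
\end{enumerate}
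\end{thm}

For $\lambda=0$ the centring in (c) is exactly $\kappa Z_i\eps^{-\pi}$. The constants $\kappa_n$ in (b) are computed from the finite recursion \eqref{e:rec}.

\subsection{Box counting for the multiplicative coalescent}\label{s:mc}
Let $l_0$ be the set of nonincreasing positive sequences $\vc$ with $\sum c_j^3<\infty$ and $\sum c_j^2=\infty$. For $\vc\in l_0$ and $\lambda\in\mathbb R$, Aldous and Limic \cite{AL} introduced the process
\[
Y(t)=\lambda t+\sum_j\big(c_j\ind\{\xi_j\le t\}-c_j^2t\big),
\]
where the $\xi_j$ are independent exponential variables of rates $c_j$. Let $Z_1\ge Z_2\ge\cdots$ be the lengths of its excursions above its running infimum. Let $M_i=M_i^{\vc}(\lambda)$ be the corresponding metric spaces of \cite[Theorem 1.8]{BHS}. We normalize the measure $\mathbf m_i$ on $M_i$ to have mass $Z_i$. Put
\[
\psi^{\vc}_\lambda(u)=-\lambda u+\sum_jc_j\phi(c_ju).
\]
Our only hypothesis is Grey's condition
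\begin{equation}\label{e:grey}
\int^\infty\frac{du}{\psi^{\vc}_\lambda(u)}<\infty .
\end{equation}
It holds if and only if the spaces $M_i$ are almost surely compact; see Section \ref{s:grey}.

\begin{thm}[General entrance boundaries]\label{t:mc}
Let $\vc\in l_0$ and $\lambda\in\mathbb R$ satisfy \eqref{e:grey}. Define $K$ and $V$ by \eqref{e:KV} with $\psi=\psi^{\vc}_\lambda$. The following hold as $\eps\downarrow0$.
\begin{enumerate}[\upshape(a)]
\item Almost surely, $\cN(M_i,\eps)/K(\eps)\to Z_i$ for every $i$.
\item Almost surely, for every $i$ and every choice of minimal covers of $M_i$, with sets of centres $\mathcal X_\eps$, the measures $K(\eps)^{-1}\sum_{x\in\mathcal X_\eps}\delta_x$ converge weakly to $\mathbf m_i$.
\item We have $\frac25\le V(\eps)/K(\eps)\le1+o(1)$, and
\[
\bigg(Z_i,\ \frac{\cN(M_i,\eps)-Z_iK(\eps)}{\sqrt{Z_iV(\eps)}}\bigg)_{i\ge1}\convd(Z_i,\chi_i)_{i\ge1}.
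\]
\end{enumerate}
\end{thm}

For $c_j=\alpha j^{-1/(\tau-1)}$, taking logarithms in (a) recovers the dimension found in \cite[Theorem 1.9]{BHS}. Since $K$ is continuous, (a) and (c) also hold for the open balls used there.

\section{Definitions and limit objects}\label{s:def}

\subsection{Multiplicative graphs and their limits}
Take a finite nonincreasing sequence of positive weights $(c_j)$ and a number $h>0$. Join $i\ne j$ independently with probability $1-e^{-hc_ic_j}$, and give vertex $j$ mass $hc_j$. Let $\cC_i$ be the component with the $i$th largest mass, and $\spl(\cC_i)$ its number of surplus edges. The \emph{walk} of the graph is $-t/h+\sum_jc_j\ind\{\xi_j\le t\}$, with $\xi_j$ as above.

Given an integer $L\ge0$, call the vertices $j\le L$ \emph{heavy} and the others \emph{light}. Define
\begin{gather*}
g(u)=h\sum_{j>L}c_j(1-e^{-c_ju}),\qquad U=g(\infty),\qquad a=\frac1h-\sum_{j>L}c_j^2,\\
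\Psi(u)=\frac{u-g(u)}h=au+\sum_{j>L}c_j\phi(c_ju).
\end{gather*}
For a sequence of graphs we usually suppress the index $n$ on these quantities.

We use the following result of Broutin, Duquesne and Wang. It collects the limit theorems of \cite[Section 2]{BDW2}, under the integral criterion given there for their extinction condition. In their notation, $b_n=\sum_jc_j^{(n)}$, $a_n=hb_n$ and $w_j=a_nc_j^{(n)}$.

\begin{thm}[\cite{BDW2}]\label{t:bdw}
Let $\vc\in l_0$ and $\lambda$ satisfy \eqref{e:grey}. Suppose that $h\to0$,
\[
c_j^{(n)}\to c_j\ \text{ for each }j,\qquad \sum_j(c_j^{(n)})^3\to\sum_jc_j^3,\qquad \sum_j(c_j^{(n)})^2-\frac1h\to\lambda,
\]
and that, for $L=0$, $\lim_{y\to\infty}\limsup_n\int_y^Udu/\Psi(u)=0$. Then the walk converges in distribution to $Y$, jointly with the endpoints of its excursion intervals ranked by length. The measured spaces $\cC_i$, with distances multiplied by $h$, converge jointly in distribution to $(M_i,\mathbf m_i)$ in the Gromov--Hausdorff--Prokhorov topology. For each $i$, $\spl(\cC_i)$ is tight.
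\end{thm}

The limit is the one in \cite{BHS}, where the same graph is written with weights $x_j=c_j^{(n)}/\sum_k(c_k^{(n)})^2$.

\subsection{Two approximating sequences}\label{s:seq}
\mbox{}

\smallskip\noindent{\bf Sequence A.} Let $(\vc,\lambda)$ satisfy \eqref{e:grey}. Take the weights $c_1,\dots,c_n$ followed by $m$ copies of $y$, where $my^3=\sum_{j>n}c_j^3$. Define $h$ by $1/h=\sum_j(c_j^{(n)})^2-\lambda$. If $m\to\infty$ with $n$ fixed, then $y\to0$, $hmy^2\to1$ and $yU\to1$. Choose $m$ so large that $y\le c_n$, $hmy^2\ge\frac12$ and $yU\le\frac32$ for $L=0$.

For fixed $L$ we then have $g'(U)\ge\frac12e^{-3/2}$, and $\Psi$ converges locally uniformly to
\[
\psi_L(u):=\psi^{\vc}_\lambda(u)+\sum_{j\le L}c_j(1-e^{-c_ju}).
\]
Now $\phi(z)\le z^2/2$ for $z\ge0$, and $\phi(z)\ge z^2/5$ for $0\le z\le3$. Hence $\Psi(u)-au\ge\frac25(\psi_L(u)-au)$ on $[0,2U]$. Since $\psi_L(u)/u\to\infty$, Theorem \ref{t:bdw} applies.

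\smallskip\noindent{\bf Sequence B.} The Norros--Reittu graph corresponds to
\[
c_j^{(n)}=\frac{w_j}{\mu n^{1/(\tau-1)}},\qquad h=(1+\lambda n^{-\eta})\frac{\mu^2n^{2/(\tau-1)}}{\ell_n}\sim\mu n^{-\eta}.
\]
Put $c(s)=\mu^{-1}(c_F/s)^{1/(\tau-1)}$. By \eqref{e:F}, $c_j^{(n)}\le Cc(j)$ for all $j$, and $c_j^{(n)}\sim c(j)$ for $j=o(n)$. By \cite[Lemma 2.2]{BHL},
\begin{equation}\label{e:lam}
\sum_j(c_j^{(n)})^2-\frac1h\to\lambda':=\frac\lambda\mu+\sum_{j\ge1}\Big(c(j)^2-\int_{j-1}^jc(s)^2ds\Big).
\end{equation}
Fix $L$. Then $U\sim\mu n^{1/(\tau-1)}$ and $g'(U)\to\E[W^2e^{-W}]/\mu>0$. For $1\ll u\ll n^{1/(\tau-1)}$, dominated convergence of Riemann sums in the variable $ju^{1-\tau}$ gives
\begin{equation}\label{e:stable}
\Psi(u)\sim\int_0^\infty c(s)\phi(c(s)u)\,ds=b(u/\mu)^p .
\end{equation}
Thus $\Psi(u)\ge\frac b2(u/\mu)^p$ on $[u_0,\delta U]$ for some $u_0,\delta>0$ and all large $n$. By convexity, $\Psi(u)\ge C^{-1}u^p$ on $[u_0,2U]$. So Theorem \ref{t:bdw} applies with $\vc=(c(j))_{j\ge1}$ and $\lambda'$. The space $M_i^{\rm nr}(\lambda)$ is $M_i^{\vc}(\lambda')$ with distances divided by $\mu$.

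\smallskip
For both sequences, $\lim_L\lim_na=\infty$ and $\lim_L\lim_n\Psi''(0)=0$. \emph{From now on $L$ and $n$ are so large that $a\ge1$.}

\subsection{The greedy cover of a tree}
Fix an integer $r\ge1$ and order $\{-r,\dots,r\}$ by
\[
0\prec-1\prec1\prec-2\prec2\prec\cdots\prec-r\prec r .
\]
In a finite rooted tree $\vt$, work from the leaves to the root. The \emph{state} $s(v)$ of a vertex is the $\prec$-largest of $0$ and the values sent by its children. A vertex of state $s<r$ sends $s+1$ to its parent. A vertex of state $r$ is a \emph{centre} and sends $-r$. Let $N(\vt)$ be the number of centres other than the root.

A vertex of state $0$ is its own \emph{source}. The source of a vertex of state $d\ge1$ is that of its first child of state $d-1$. The source of a centre is a \emph{witness}. The next lemma is a form of classical results of Meir and Moon \cite{MM1} and Slater \cite{Sl}.

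\begin{lem}\label{l:greedy}
Every vertex is within distance $r$ of a centre or of the root. Witnesses of distinct centres are at distance greater than $2r$.
\end{lem}
\begin{pf}
We prove three statements about the subtree of $v$ by induction. They concern only those centres that are strict descendants of $v$.
\begin{enumerate}[\upshape(i)]
\item If $s(v)<0$, there is a centre at distance $r+1-|s(v)|$ from $v$.
\item Every vertex is within $r$ of a centre or within $s(v)$ of $v$.
\item The witnesses are at distance at least $2r+1-|s(v)|$ from $v$. They are at distance greater than $2r$ from each other and, if $s(v)\ge0$, from the source of $v$.
\end{enumerate}
Statement (i) is immediate. Consider a child that sends $y$. Its branch contains uncovered vertices only if $y\ge1$, and these are within $y$ of $v$. In that case $y\le s(v)$ if $s(v)\ge0$, and $y\le|s(v)|-1$ otherwise. Together with (i), this gives (ii).

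The witnesses in that branch are at distance at least $2r+1-|y|\ge r+1$ from $v$. Since $|y|\le|s(v)|$ and the source of $v$ is at distance $s(v)$ from $v$, (iii) follows. The lemma is (ii) and (iii) at the root.
\end{pf}

\subsection{Branching forests}
Let an individual of weight $c$ have a Poisson$(hcc_j)$ number of children of type $j$, independently for each $j>L$. An individual of type $j$ has weight $c_j$. An individual of weight $c$ has mass $hc$. This process is subcritical, because $g'(0)=1-ah<1$.

The \emph{forest} is a Poisson process of such trees, indexed by a coordinate $x\ge0$, in which trees with a root of type $j$ have rate $hc_j$. Let $\vt(x)$ be obtained by attaching the trees with coordinates in $[0,x]$ to a root of weight $x$. Write $N(x)=N(\vt(x))$, and let $m(x)$ be the mass of $\vt(x)$. Then $(N,m)$ is a L\'evy process.

The mean number of individuals of type $j$ in $\vt(x)$ is $xc_j/a$, and $\E m(x)=x/a$. The mass $m(x)$ has the law of the passage time to $-x$ of a spectrally positive L\'evy process with Laplace exponent $\Psi$. Optional stopping therefore gives
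\begin{equation}\label{e:mass}
\E e^{-\Psi(-y)m(x)}\le e^{xy},\qquad y\in\mathbb R .
\end{equation}
Finally, with $g^{\circ k}$ the $k$th iterate of $g$,
\begin{equation}\label{e:height}
\pr\big(\vt(x)\text{ has height}>k\big)\le x\,g^{\circ k}(U),\qquad kh\le\int_{g^{\circ k}(U)}^U\frac{du}{\Psi(u)} .
\end{equation}
The second bound holds because $\Psi$ is increasing and $z-g(z)=h\Psi(z)$.

\section{Discussion}\label{s:disc}

\subsection{Covering numbers of random trees}
Meir and Moon studied covering constants of random trees at a fixed radius; see \cite{MM2}. For L\'evy trees, Duquesne and Le Gall \cite[Proposition 5.2]{DLG} bounded the covering number from both sides, up to constant factors in the count and in the radius. Blanc-Renaudie \cite{BR} studied the fractal dimensions of inhomogeneous continuum random trees.

The closest work is that of Atamanchuk, Briend, Donderwinkel and Herrera \cite{ABDH}. They find the leading constant for conditioned branching trees of finite variance at radii $1\ll r\ll\sqrt n$, and for the Brownian tree. They also identify it as a limit of the constants for fixed radius. Our first-order results are heavy-tailed counterparts of theirs. We know of no earlier fluctuation result for the spaces $M_i$.

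\subsection{The compactness condition}\label{s:grey}
Condition \eqref{e:grey} implies compactness by \cite{BDW1}. For the converse we use \cite[Theorem 3.3]{BR}: the inhomogeneous continuum random tree with parameters $(\theta_j)$ and no Brownian part is almost surely compact if and only if $\int^\infty[l\sum_j\theta_j(1-e^{-\theta_jl})]^{-1}dl<\infty$.

Put $\psi=\psi^{\vc}_0$ and $S(l)=\sum_{j:\xi_j\le T}c_j(1-e^{-c_jl})$. Then $\E S(l)\le T\psi'(l)\le2T\psi(l)/l$. With $I_R=\int_1^Rdl/\psi(l)$,
\[
I_R^2\le\int_1^R\frac{dl}{lS(l)}\int_1^R\frac{lS(l)}{\psi(l)^2}\,dl ,
\]
and the last factor has mean at most $2TI_R$. If \eqref{e:grey} fails, then $I_R\to\infty$, so $\int^\infty dl/(lS(l))=\infty$ almost surely for every $T$. The space $M_i$ is obtained from a tree with parameters proportional to the jumps in one excursion of $Y$, by an equivalent change of measure and finitely many identifications \cite[Section 2.3]{BHS}. Hence it is not almost surely compact.

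\subsection{Overview of the proof}
In Section \ref{s:forest} we find $\Lambda$ such that $\exp(-\theta N(x)+\Lambda m(x))$ is a martingale. It is determined by a recursion that becomes explicitly solvable as $r\to\infty$, which leads to $\Lambda\approx K\theta-V\theta^2/2$.

In Section \ref{s:graph} we remove the heavy vertices, as in \cite{BHS}, and embed the rest of the graph in the forest. The embedding goes back to \cite{NR}, and we use the queueing form of \cite{BDW1}. Repeated types change the count by only $o(\sqrt K)$. When $L$ is large, the heavy vertices nearly determine the component masses and are independent of the forest. This is why the Gaussian limits are independent of the masses.

\section{Proofs: Covering a branching forest}\label{s:forest}

\subsection{An exact identity}
Let $k>0$, $\theta\in\mathbb R$ and $\Lambda=2k\sinh(\theta/2)$. Start from
\[
u_r=0,\qquad f(r+1)=ke^{\theta/2},\qquad f(-r)=ke^{-\theta/2}.
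\]
For $d=r,r-1,\dots$, one step of the recursion defines $u_{-d}$, $f(d)$, $u_{d-1}$ and $f(1-d)$, in this order, by
\begin{equation}\label{e:rec}
\begin{aligned}
g(u_{-d})&=g(u_d)+hf(d+1),&\qquad hf(d)&=u_{-d}-u_d,\\
u_{d-1}&=u_{-d}+hf(-d),& hf(1-d)&=g(u_{d-1})-g(u_{-d}).
\end{aligned}
\end{equation}
The recursion \emph{halts} at the first $d$ with $g(u_d)+hf(d+1)\ge U$. Call $k$ \emph{admissible for $\theta$} if it halts at $d=0$, with equality. Since $g(u)=u-h\Psi(u)$, induction gives
\begin{equation}\label{e:cons}
f(d+1)-f(-d)=\Psi(u_d)+\Lambda,\qquad f(d)-f(-d)=\Psi(u_{-d})+\Lambda .
\end{equation}
In particular,
\begin{equation}\label{e:halt}
g(u_d)+hf(d+1)=u_d+hf(-d)+h\Lambda .
\end{equation}

\begin{prop}[Exponential identity]\label{p:exact}
If $k$ is admissible for $\theta$, then $\E e^{-\theta N(x)+\Lambda m(x)}\le1$ for all $x$, with equality when $\theta\ge0$.
\end{prop}
\begin{pf}
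Let $y^-$ be the predecessor of $y$ under $\prec$, and put $u_{0^-}=\infty$. Consider the following system for a nonnegative vector $(f(y))_{|y|\le r}$, with the convention $f(r+1)=e^\theta f(-r)$:
\begin{equation}\label{e:fix}
hf(y+1)=g(u_{y^-})-g(u_y),\qquad u_y=U-h\Lambda-h\sum_{y'\preceq y}f(y'),\qquad |y|\le r .
\end{equation}
It has the form $f=\Phi(f)$, where $\Phi$ is a power series in $(f,\Lambda)$ with nonnegative coefficients. By admissibility and \eqref{e:halt}, the output $f$ of \eqref{e:rec} solves it.

Give each tree of the forest the factor $\exp(-\theta\cdot\#\text{centres}+\Lambda\cdot\text{mass})$, including its root in both terms. Let $hf^*(y)$ be the resulting weighted rate of trees whose root sends $y$. Define $u_y^*$ from $f^*$ as in \eqref{e:fix}. The exponential formula for Poisson processes gives
\begin{equation}\label{e:expf}
\E\big[e^{-\theta N(c)+\Lambda m(c)};\ \text{the root of }\vt(c)\text{ has state}\preceq y\big]=e^{-cu_y^*}.
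\end{equation}
Also $h\sum_{j>L}c_je^{-c_ju}=U-g(u)$. The same computation, restricted to trees with at most $l$ generations, shows that these contribute $\Phi^{\circ l}(0)$ to $f^*$. Thus $f^*$ is the minimal solution of \eqref{e:fix}. Hence $f^*\le f$ and $w:=u_r^*\ge0$, which proves the inequality.

Summing the equations \eqref{e:fix} for $f^*$ gives $\Psi(w)+\Lambda=(e^\theta-1)f^*(-r)$. For $\theta\ge0$ the right side is at most $(e^\theta-1)f(-r)=\Lambda$. So $w=0$ and $f^*=f$.
\end{pf}

For $\theta\ge0$ there is at most one admissible value, which we denote by $k(\theta)$. Indeed, for $\theta>0$ the identity determines $\Lambda$. For $\theta=0$ the unweighted rates solve \eqref{e:rec}. So $k_0:=k(0)$ exists, and $hk_0$ is the rate of trees whose root is a centre.

\subsection{The functions $K$ and $V$}
Call $\psi$ \emph{regular} if $\psi(0)=0$, $\psi$ is smooth on $(0,\infty)$, $\psi'$ is positive, increasing and concave there, and $\int^\infty du/\psi<\infty$. Both $\psi_L$ and $bu^p$ are regular. Put
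\[
J(k,\theta)=\int_0^\infty\big[(\psi(u)+2k\sinh(\theta/2))^2+4k^2\big]^{-1/2}du .
\]

\begin{lem}\label{l:KV}
There are absolute constants $C_0\ge1$ and $0<\theta_0\le1/C_0$ such that the following hold for all regular $\psi$ and all $\eps>0$.
\begin{enumerate}[\upshape(a)]
\item $0.45K\le V\le K$.
\item If $0<|\theta|\le\theta_0$ and $k_\pm=K-V\theta/2\pm C_0K\theta^2$, then $J(k_-,\theta)>\eps>J(k_+,\theta)$.
\item If $\tilde\psi-\psi$ is bounded, then $K_{\tilde\psi}=K_\psi+O(1)$ and $V_{\tilde\psi}\sim V_\psi$ as $\eps\downarrow0$.
\end{enumerate}
\end{lem}
\begin{pf}
(a) Substitute $y=\psi(u)/2K$. Then $V/K$ is the mean of the density proportional to $(1+y^2)^{-3/2}\omega(y)$, where $\omega(y)=1/\psi'(u)$ is decreasing. Since $\psi''$ is nonincreasing, $\psi'(u)^2\ge2\int_0^u\psi'\psi''\ge2\psi(u)\psi''(u)$. This says that $\sqrt y\,\omega(y)$ is nondecreasing. The mean therefore lies between its values for $\omega=y^{-1/2}$ and for $\omega=1$. These are $4\Gamma(3/4)^2/\Gamma(1/4)^2=0.456\ldots$ and $1$.

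(b) Let $R=\sqrt{\psi^2+4K^2}$ and $D=\int_0^\infty R^{-3}$. For a function $q$ with $\|q\|_\infty\le K/2$, and for $|k-K|\le K/4$, Taylor's formula gives
\begin{equation}\label{e:taylor}
\int_0^\infty\frac{du}{\sqrt{(\psi+q)^2+4k^2}}=\eps-\int_0^\infty\frac{q\psi}{R^3}-4K(k-K)D+O\big((\|q\|_\infty^2+(k-K)^2)D\big),
\end{equation}
with an absolute implied constant. Take $k=k_\pm$ and $q=2k\sinh(\theta/2)$. If $C_0|\theta|\le1$, then $|k-K|\le2K|\theta|$ and $q=K\theta+O(K\theta^2)$. Since $\int\psi R^{-3}=2VD$, the right side is $\eps+(\mp4C_0+O(1))K^2\theta^2D$. Choose $C_0$ large and then $\theta_0$ small.

(c) Apply \eqref{e:taylor} with $q=\tilde\psi-\psi$ and $k=K\pm(\|q\|_\infty+1)$. By (a), $|\int q\psi R^{-3}|\le2\|q\|_\infty KD$. So $K_{\tilde\psi}$ lies between these two values of $k$ once $K$ is large. It follows that $(\tilde\psi^2+4K_{\tilde\psi}^2)/R^2\to1$ uniformly in $u$. Hence $V_{\tilde\psi}=(1+o(1))V_\psi+O(1)$.
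\end{pf}

\subsection{The recursion for large radii}

\begin{ass}\label{a:conv}
We are given a sequence of forests, radii $r_n\to\infty$, numbers $v_n,q_n>0$ and a regular function $\psi$. The functions $\Psi(v_nu)/q_n$ converge locally uniformly to $\psi(u)$, and are at least $C^{-1}\psi(u)$ for $1\le u\le2U/v_n$. Finally, $r_nhq_n/v_n\to\eps\in(0,\infty)$.
\end{ass}

By Section \ref{s:seq}, this holds for fixed $L$ in two cases.
\begin{itemize}
\item Sequence A, with $\eps$ fixed, $r_n=\lfloor\eps/h\rfloor$, $v_n=q_n=1$ and $\psi=\psi_L$.
\item Sequence B, with $1\ll r_n\ll n^\eta$, $q_n=n^\rho r_n^{-\pi}$, $v_n=\mu q_n^{1/p}$, $\psi=bu^p$ and $\eps=1$.
\end{itemize}

\begin{prop}\label{p:shoot}
Under Assumption \ref{a:conv}, write $K=K_\psi(\eps)$ and $V=V_\psi(\eps)$.
\begin{enumerate}[\upshape(a)]
\item We have $k_0/q_n\to K$. For fixed $0<|\theta|\le\theta_0$ and large $n$, there is an admissible $k$ with $|k/q_n-K+V\theta/2|\le C_0K\theta^2$.
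\item If $0<\theta_n\to0$, then $k(\theta_n)$ exists for large $n$, and $k(\theta_n)=k_0-(V/2+o(1))q_n\theta_n$.
\end{enumerate}
\end{prop}
\begin{pf}
Divide $u$ and $U$ by $v_n$, divide $\Psi,f,k,\Lambda$ by $q_n$, and multiply $h$ by $q_n/v_n$. This preserves \eqref{e:rec} and \eqref{e:fix}. So we may take $v_n=q_n=1$, $h\to0$ and $rh\to\eps$.

\smallskip
(a) The recursion depends on $r$ only through its labels, so we can run it until it halts. We claim that $h$ times the number of steps tends to $J(k,\theta)$, locally uniformly in $(k,\theta)\in(0,\infty)\times\mathbb R$.

Fix a large $M$. On $[0,M+1]$ we have $g'=1-O(h)$. While $u_d\le M$, the values of $f$ are bounded by \eqref{e:cons}, so the steps have size $O(h)$. By the mean value theorem, a step multiplies $f(d+1)f(-d)$ by $g'(z')/g'(z)$, where $u_d\le z\le z'\le u_{d-1}$. As $g'$ is decreasing, the product of all these factors lies in $[g'(M+1),1]$. Thus $f(d)f(-d)=k^2+O(h)$, and \eqref{e:cons} yields
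\[
u_{d-1}-u_d=h\big(f(d)+f(-d)\big)=h\Big(\sqrt{(\psi(u_d)+\Lambda)^2+4k^2}+o(1)\Big).
\]
So $h$ times the number of steps needed to reach $M$ tends to the part of $J$ over $[0,M]$.

Beyond $M$, \eqref{e:cons} gives $u_{-d}-u_d\ge h\Psi(u_{-d})/2$. By \eqref{e:halt}, the recursion halts once $u_d>2U$. The remaining steps therefore contribute at most $h+2\int_M^{2U}du/\Psi$, which is uniformly small for large $M$. This proves the claim.

Now let $k_-<k_+$ satisfy $J(k_-,\theta)>\eps>J(k_+,\theta)$. The set of $k$ for which the recursion halts at no $d\ge0$ is open. For large $n$ it contains $k_-$ but not $k_+$. Let $k$ be the first point to the right of $k_-$ outside this set. There the recursion halts at some $d\ge0$, with equality by continuity. If $d\ge1$, then $u_{-d}\to\infty$ as the parameter increases to $k$. Slightly smaller parameters would then halt at $d-1$, a contradiction. So $k$ is admissible.

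Part (a) follows from Lemma \ref{l:KV}(b), and from the choice $k_\pm=K\pm\delta$ when $\theta=0$. The latter choice also shows that, for large $n$, there is an admissible value in $[K-\delta,K+\delta]$ for all $\theta$ in a neighbourhood of $0$ that does not depend on $n$.

\smallskip
(b) We show that $k(\theta)$ extends to a uniformly bounded analytic function on a disc that does not depend on $n$. Let $r'=r-\lceil t_0/h\rceil$ for a small constant $t_0>0$. We compute $u_{r'}$ in two ways.

\emph{From the recursion.} Let $k$ and $\theta$ be complex, with $|k-K|\le K/10$ and $|\theta|\le1/10$. For $\Re u\ge0$ we have $|\Psi'(u)|\le3\Psi'(|u|)$, so $\Psi'$ is uniformly bounded on the right half of the unit disc. A step of \eqref{e:rec} reads
\begin{align*}
f(d)&=f(d+1)+\Psi(u_d+hf(d))-\Psi(u_d),\\
f(1-d)&=f(-d)-\Psi(u_{-d}+hf(-d))+\Psi(u_{-d}).
\end{align*}
The first equation is solved by contraction in the disc $|f-K|\le K/2$, and each equation changes $f$ by $O(h)$. For small $t_0$, induction shows that the steps down to $r'$ keep $f$ in this disc and $u$ in the half-disc. They give analytic functions $f(\pm d)=ke^{\pm\theta/2}+O(t_0)$. By Cauchy's estimate, at $(k,\theta)=(k_0,0)$ and for small $t_0$,
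\begin{equation}\label{e:der}
\partial_kf(-r')\ge\tfrac12,\qquad \partial_ku_{r'}\ge t_0 .
\end{equation}
At that point we also have $0<f(-r')\le k_0$.

\emph{From the fixed point equation.} Consider the equations \eqref{e:fix} for $-r'\le y<r'$, with $f(-r')=z$ prescribed. They involve only $(f(y))_{|y|\le r'}$. Iteration from zero expresses their minimal solution as a power series in $(z,\Lambda)$ with nonnegative coefficients. Let $\Upsilon(z,\Lambda)$ be the resulting value of $u_{r'}$. All its nonconstant coefficients are nonpositive. Its constant term is $g^{\circ r'}(U)$, which is bounded by \eqref{e:height}.

Apply (a) to the radius $r'$ and a small fixed $\theta>0$. Since $K_\psi(\eps-t_0)>K$, we get a solution of these equations with $z\ge K+\delta$, $\Lambda\ge\delta$ and $u_{r'}=0$, for some constant $\delta>0$. Hence $\Upsilon(K+\delta,\delta)\ge0$. It follows that $|\Upsilon|\le2\Upsilon(0,0)$ for complex $|z|\le K+\delta$ and $|\Lambda|\le\delta$.

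\emph{Matching.} With $u_{r'}$ and $f(-r')$ taken from the recursion, set
\[
\Xi(k,\theta)=u_{r'}-\Upsilon\big(f(-r'),2k\sinh(\theta/2)\big).
\]
This function is analytic and uniformly bounded on a bidisc of fixed size about $(k_0,0)$.

For small real $\theta\ge0$ we have $\Xi(k(\theta),\theta)=0$. Indeed, $f$ is then the minimal solution of \eqref{e:fix}. Replacing its coordinates with $|y|\le r'$ by the minimal solution of the smaller system gives a vector $\hat f\le f$ with $\Phi(\hat f)\le\hat f$. Minimality forces $\hat f=f$.

By \eqref{e:der} and the signs of the coefficients of $\Upsilon$, we have $\partial_k\Xi(k_0,0)\ge t_0$. By Rouch\'e's theorem, the zero set of $\Xi$ in a smaller bidisc of fixed size is the graph of an analytic function of $\theta$. By the end of the proof of (a), this function equals $k(\theta)$ on a fixed interval $[0,\theta_1]$. Thus $k(\theta)=k_0+k'(0)\theta+O(\theta^2)$, uniformly in $n$. Comparing with (a) at a fixed $\theta$, and then letting $\theta\downarrow0$, gives $k'(0)\to-V/2$.
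\end{pf}

\subsection{The effect of repeated types}
Let $v$ be an individual of $\vt(X)$ other than the root. Call $v$ \emph{influential} in either of two cases:
\begin{itemize}
\item $s(v)<0$;
\item $s(v)=d\ge0$, and the nearest $r-d$ ancestors of $v$ exist, differ from the root and have states $d+1,\dots,r$.
\end{itemize}
Let $\cE(X)$ count the influential $v$ whose type also occurs outside the subtree of $v$.

\begin{lem}\label{l:repeat}
For $0<z\le U$,
\[
\E\,\cE(X)\le C\big(\Psi'(z)+k_0/z\big),
\]
where $C$ depends only on upper bounds for $X$, $rh$, $\Psi''(0)$ and $1/g'(U)$.
\end{lem}
\begin{pf}
Use \eqref{e:rec} with $\theta=0$ and $k=k_0$. Apply the Mecke formula along the ancestral line of an individual $v$ of type $j$. A line whose non-root ancestors have types $i_1,\dots,i_l$, parent first, has weight $Xhc_j\prod_thc_{i_t}^2$. The subtree of $v$ is a copy of $\vt(c_j)$. The root and the other ancestors carry independent Poisson families of side subtrees, with the usual intensities.

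Given $s(v)=d\ge0$, the individual $v$ is influential exactly when $l\ge r-d$ and, for $t\le r-d$, no side subtree of the $t$th ancestor sends a value $\succ d+t$. This event has probability $\prod_{t\le r-d}\exp(-c_{i_t}u_{d+t})$. Summing over lines gives total weight
\[
\frac{Xc_j}a\,\Pi_d,\qquad \Pi_d:=\prod_{y=d+1}^rg'(u_y).
\]
For $d<0$ the same holds with $\Pi_d:=1$.

Normalize these weights. Then $l$ has mean at most $r+1/(ah)$. Given $l$, each ancestor has type $i$ with probability at most $hc_i^2/g'(U)$. The conditioning only thins the side subtrees. So the mean number of individuals of type $j$ outside the subtree of $v$ is at most
\[
\frac{Xc_j}a+\Big(r+\frac1{ah}\Big)\sum_{i>L}\frac{hc_i^2}{g'(U)}\Big(\frac{c_ic_j}a+\ind\{i=j\}\Big)\le Cc_j .
\]
By \eqref{e:expf}, $v$ has state $y$ with probability $e^{-c_ju_y}-e^{-c_ju_{y^-}}$. Summing over $j$ gives
\begin{equation}\label{e:sum}
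\E\,\cE(X)\le C\sum_{|y|\le r}\Pi_y\big(\Psi'(u_{y^-})-\Psi'(u_y)\big).
\end{equation}

For $1\le d\le r$ put $I_d=\frac{k_0}{f(d)}\int_{u_d}^{u_{-d}}\Psi''$. From \eqref{e:rec}, $f(y+1)/f(y)\ge g'(u_{y-1})$ for $1\le y\le r$. Hence $\Pi_d\le g'(U)^{-2}k_0/f(d)$, and the term $y=d$ in \eqref{e:sum} is at most $CI_d$. The term $y=-d$ is at most $hf(-d)\Psi''(u_{-d})\le I_d$, because $f(-d)\le k_0$ and $\Psi''$ is decreasing. The term $y=0$ is
\[
\frac1h\prod_{y=0}^rg'(u_y)\le\frac{k_0}{hf(1)}\le\frac{k_0}{U-g(U)}\le\frac{ek_0}U ,
\]
where the last step uses Jensen's inequality and $g'(0)\le1$.

Finally, $f(d)\ge\max(k_0,\Psi(u_{-d}))$ by \eqref{e:rec} and \eqref{e:cons}. Concavity of $\Psi'$ gives $u^2\Psi''(u)\le u\Psi'(u)\le2\Psi(u)$. Therefore
\[
\sum_dI_d\le\int_0^\infty\Psi''\min(1,k_0/\Psi)\le\Psi'(z)+2k_0/z ,
\]
which completes the proof.
\end{pf}

Fix $L$ and $X$. For sequence A we have $\psi_L'(z)=o(z)$, and we take $z$ to be an arbitrarily large multiple of $\sqrt{K_{\psi_L}(\eps)}$. For sequence B we take $z=v_n$ and use $p<2$. This gives, respectively,
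\begin{equation}\label{e:err}
\limsup_n\E\,\cE(X)=o\Big(\sqrt{K_{\psi_L}(\eps)}\Big)\ \text{ as }\eps\downarrow0,\qquad
\E\,\cE(X)=O\big(q_n^{1-1/p}\big)=o(\sqrt{q_n}).
\end{equation}

\section{Proofs: From the forest to the graph}\label{s:graph}

\subsection{The exploration}
Attach to each pair $\{i,j\}$ an independent Poisson process of rate $hc_ic_j$ on $[0,1]$. The edge is present when this process is nonempty.

A single server explores the graph. After its arrival, vertex $i$ needs service time $hc_i$, during which $[0,1]$ is scanned at constant speed. A vertex $j$ that has not yet arrived does so, as a child of $i$, when the scan meets a point of the process of $\{i,j\}$. While nobody is waiting, each such $j$ arrives as a root at rate $c_j$. Light vertices are served last in, first out, with interruptions. Heavy vertices are served in order of arrival, and only when no light vertex is waiting.

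At all times, a vertex $j$ that has not arrived does so at rate $c_j$. So the arrival times $\xi_j$ are independent exponentials. Each busy period $[t^-,t^+]$ explores one component, of mass $t^+-t^-$. The busy periods are the excursion intervals of the walk.

For each light $j$, let \emph{ghosts} of type $j$ arrive at rate $c_j$ after time $\xi_j$. A ghost is a child of the vertex in service, if there is one. It needs no service and carries an independent copy of $\vt(c_j)$. We read these copies from successive coordinate intervals of an auxiliary forest, with counts $(\tilde N,\tilde m)$. Let $A(t)$ be the total weight of the ghosts that arrive by time $t$.

Let $hx(t)$ be the amount of time in $[0,t]$ during which no light vertex is served. When a light vertex or a ghost arrives at such a time $t$, place it at coordinate $x(t)$, with all its descendants that are reached without passing through a heavy vertex. Arrivals of type $j$, ghosts included, form a Poisson process of rate $c_j$. Each light vertex $i$ collects those that fall in its own service time $hc_i$. Hence these trees form a copy of the forest, with counts $(N,m)$. By the priority rule, this forest is independent of $(\xi_j)_{j\le L}$.

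The light part of the walk, $-t/h+\sum_{j>L}c_j\ind\{\xi_j\le t\}$, has running infimum $-x(t)$. It equals $-at-A(t)$ plus a martingale of variance $t\Psi''(0)$. Therefore
\begin{equation}\label{e:time}
\E A(T)\le T^2\Psi''(0),\qquad \E\sup_{t\le T}|x(t)-at|\le2\sqrt{T\Psi''(0)}+T^2\Psi''(0).
\end{equation}

In the exploration tree of a component $\cC$, cut each heavy vertex from its parent. This leaves at most $L+1$ \emph{pieces}. Each piece is explored during a time interval, so it corresponds to an interval of coordinates in each forest. For a piece with a light root, the interval in the first forest is a single point.

For a union $P$ of pieces, let $\Delta_PN$ be the increment of $N$ over these intervals minus that of $\tilde N$. Define $\Delta_Pm$ likewise. In particular,
\begin{equation}\label{e:delta}
\Delta_{\cC}N=N(x(t^+))-N(x(t^-)-)-\tilde N(A(t^+))+\tilde N(A(t^-)).
\end{equation}
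Let $\cN_{\cC}(P,r)$ be the least number of balls of $\cC$ of radius $r$ that cover $P$.

\begin{prop}\label{p:compare}
If $x(t^+)\le X$, then every union $P$ of pieces of $\cC$ satisfies
\[
\mass(P)=\Delta_Pm,\qquad |\cN_{\cC}(P,r)-\Delta_PN|\le\cE(X)+4(L+1+\spl(\cC)).
\]
\end{prop}
\begin{pf}
The first identity holds by construction. Let $\vb$ be a piece, and let $\vt$ be $\vb$ together with its ghosts $v$ and their trees $\vt_v$. Then $N(\vt)-\sum_vN(\vt_v)$ equals $\Delta_{\vb}N$, up to an error of $1$ if the root is light.

Replace the descendants of each ghost $v$ by a path. The path has $s(v)$ edges if $s(v)\ge0$, and $2r+1+s(v)$ edges otherwise. No state in $\vb$ changes. The new tree $\vt'$ satisfies
\[
N(\vt')=N(\vt)-\sum_vN(\vt_v)+\#\{\text{ghosts }v:s(v)<0\}.
\]
Moving each centre to the nearest vertex of $\vb$ gives $\cN(\vb,r)\le N(\vt')+1$, by Lemma \ref{l:greedy}. A ghost and its path contain at most one witness of a non-root centre, and none unless the ghost is influential. So $\cN(\vb,r)$ is at least $N(\vt')$ minus the number of influential ghosts. Every influential ghost is counted by $\cE(X)$, because the actual vertex of its type arrived earlier.

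Finally, $\cC$ is obtained from its pieces by adding at most $L+\spl(\cC)$ edges. Adding balls at the endpoints of these edges turns a cover by balls of $\cC$ into a cover by balls of the pieces. Summing over the pieces in $P$ gives the bound.
\end{pf}

\subsection{Concentration}
Work along sequence A or B, with $i$ and $L$ fixed. Let $[t_i^-,t_i^+]$ be the busy period of $\cC_i$. Let $\Omega_X$ be the event that
\[
x(t_i^+),\ A(t_i^+),\ \spl(\cC_i)\le X\qquad\text{and}\qquad m(X),\ \tilde m(X)\le X^2 .
\]
This event does not depend on $r$. By Theorem \ref{t:bdw} and \eqref{e:time}, $\lim_{X\to\infty}\limsup_n\pr(\Omega_X^c)=0$.

\begin{lem}\label{l:conc}
Let $0<\gamma\le\theta_0$ and $Q\ge1/\gamma$. Suppose that $\E\,\cE(X)\le\sqrt Q$, and that both $\theta=\gamma$ and $\theta=-\gamma$ have an admissible value within $2\gamma Q$ of $Q$. Then on $\Omega_X$, outside an event of probability at most $C_\gamma Q^{-1/2}$,
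\[
|\cN_{\cC_i}(P,r)-Q\mass(P)|\le C_X\gamma Q\qquad\text{for all unions $P$ of pieces of }\cC_i .
\]
Here $C_X$ depends only on $X$ and $L$.
\end{lem}
\begin{pf}
By Proposition \ref{p:exact}, $e^{-\theta N+\Lambda m}$ is a supermartingale for $\theta=\pm\gamma$, with $\Lambda=\theta Q(1+O(\gamma))$. It exceeds $e^{\gamma^2Q}$ at some coordinate with probability at most $e^{-\gamma^2Q}$. Outside probability $4e^{-\gamma^2Q}$, both forests therefore satisfy $|N-Qm|\le\gamma Q(1+Cm)$ at all coordinates. Also $\pr(\cE(X)>\gamma Q)\le\gamma^{-1}Q^{-1/2}$. Now apply Proposition \ref{p:compare}.
\end{pf}

\subsection{Gaussian fluctuations}

\begin{prop}\label{p:clt}
Along a subsequence of A or B, take radii $r_n$, levels $L=L_n\to\infty$, and numbers $K_n,V_n$ with $L_n=o(\sqrt{V_n})$. Assume the following.
\begin{enumerate}[\upshape(i)]
\item For each rational $\beta>0$ and large $n$, $\theta=\beta/\sqrt{V_n}$ has an admissible value, and the corresponding $\Lambda$ equals $K_n\theta-\beta^2/2+o(1)$.
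\item For each $T$, $\E\,\cE(aT)=o(\sqrt{V_n})$.
\end{enumerate}
Then
\[
\bigg(\mass(\cC_i),\ \frac{\cN(\cC_i,r_n)-K_n\mass(\cC_i)}{\sqrt{V_n}}\bigg)_{i\ge1}\convd\big(Z_i,\sqrt{Z_i}\,\chi_i\big)_{i\ge1}.
\]
\end{prop}
\begin{pf}
Here $a\to\infty$ and $\Psi''(0)$ is bounded. Consider the L\'evy processes
\[
B_n(t)=\frac{N(at)-K_nm(at)}{\sqrt{V_n}} .
\]
For real $s$ we have $-\Psi(-s/a)\to s$. So \eqref{e:mass} gives $\limsup_n\E e^{sm(a)}\le e^s$ for all real $s$. Thus $m(a)\probc1$, and each exponential moment of $m(a)$ is eventually bounded.

By (i) and Proposition \ref{p:exact},
\[
\E\exp\big(-\beta B_n(1)-(\beta^2/2+o(1))\,m(a)\big)=1 .
\]
This identity at $4\beta$ and the Cauchy--Schwarz inequality show that $e^{-\beta B_n(1)}$ is bounded in $L^2$. Hence $\E e^{-\beta B_n(1)}\to e^{\beta^2/2}$ for rational $\beta>0$, and by convexity for all $\beta>0$.

Tilt the law of $B_n(1)$ by $e^{-B_n(1)}$. The moment generating functions of the tilted laws converge near $0$, so these laws converge to a Gaussian of mean $-1$ and variance $1$. Undoing the tilt on compact sets shows that $B_n(1)\convd\chi_1$. Since $B_n$ is a L\'evy process, it converges in distribution, locally uniformly, to a Brownian motion $B$. The same holds for the auxiliary forest.

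Now realize the arrival times as $\xi_j=e_j/c_j^{(n)}$, with one sequence $(e_j)$ of standard exponentials. The walks then converge to $Y$ in probability. Indeed, any fixed number of terms converge, and the rest is controlled as in \eqref{e:time}. By the joint convergence in Theorem \ref{t:bdw}, the endpoints $t_i^\pm$ converge in probability to the endpoints $T_i^\pm$ of the excursions of $Y$. These are measurable functions of $(e_j)$.

The process $B_n$ is independent of $e_1,\dots,e_{L_n}$, and $L_n\to\infty$. Hence $(B_n,(t_i^\pm)_i)$ converges to $(B,(T_i^\pm)_i)$ with $B$ independent of $(T_i^\pm)_i$.

By \eqref{e:time}, $x(t)/a\to t$ and $A(t)/a\to0$ locally uniformly in probability. Proposition \ref{p:compare}, \eqref{e:delta} and (ii) now show that the normalized covering numbers converge jointly to $B(T_i^+)-B(T_i^-)$. The excursion intervals are disjoint and have lengths $Z_i$, which proves the claim.
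\end{pf}

\section{Proofs: The limit theorems}\label{s:main}

\subsection{Proof of Theorem \ref{t:mc}}
We use sequence A. The function $\psi_L-\psi^{\vc}_\lambda$ is bounded. So Lemma \ref{l:KV} gives, for fixed $L$,
\begin{equation}\label{e:L}
K_{\psi_L}=K+O(1),\qquad V_{\psi_L}\sim V ,
\end{equation}
as well as the stated bounds on $V/K$. Under a Skorokhod coupling for Theorem \ref{t:bdw}, for any $\eps'<\eps<\eps''$ and all large $n$,
\begin{equation}\label{e:sand}
\cN(\cC_i,\lfloor\eps''/h\rfloor)\le\cN(M_i,\eps)\le\cN(\cC_i,\lfloor\eps'/h\rfloor).
\end{equation}

\begin{pf}[Proof of (a)]
Fix $L$, $X$ and $\gamma$. Define $\eps_j$ by $K(\eps_j)=(1+\gamma)^j$. By Proposition \ref{p:shoot}(a), \eqref{e:err} and \eqref{e:L}, Lemma \ref{l:conc} applies with $r=\lfloor\eps_j/h\rfloor$ and $Q=K(\eps_j)$, for each large $j$ and all sufficiently large $n$.

Apply it for $j_0\le j\le j_1$, let $n\to\infty$ and use \eqref{e:sand}. Outside an event of probability at most
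\[
\limsup_n\pr(\Omega_X^c)+C_\gamma\sum_{j\ge j_0}(1+\gamma)^{-j/2},
\]
we get $|\cN(M_i,\eps_j)/K(\eps_j)-Z_i|\le C_X'\gamma$ for $j_0<j<j_1$. Let $j_1\to\infty$ and then $j_0\to\infty$. Monotonicity in $\eps$ handles the radii between consecutive $\eps_j$. Finally let $\gamma\downarrow0$, and then $X\to\infty$.
\end{pf}

\begin{pf}[Proof of (b)]
Fix $\delta>0$, and put $k=\lceil\delta/h\rceil$ and $z=g^{\circ k}(U)$. Since $\Psi(u)\ge au$, \eqref{e:height} gives
\[
\delta\le\frac1a\log^+\frac1z+\frac52\int_1^\infty\frac{du}{\psi_L(u)} .
\]
The last integral tends to $0$ as $L\to\infty$. So $z\le e^{-a\delta/2}$ for large $L$, and $az\to0$. By \eqref{e:height} and \eqref{e:time}, we can fix $L$ so that, for large $n$, all pieces of $\cC_i$ have rescaled diameter at most $3\delta$ with probability at least $1-\delta$.

On this event, the pieces that meet a set $H\subset\cC_i$ lie in its rescaled $3\delta$-neighbourhood and have total mass at least $\mass(H)$. When the conclusion of Lemma \ref{l:conc} holds, covering this neighbourhood takes at least $Q(\mass(H)-C_X\gamma)$ balls, simultaneously for all $H$.

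Pass to the limit as in (a), now using convergence of the measures as well. With probability at least $1-\delta$, for every closed $H\subset M_i$, covering the $4\delta$-neighbourhood of $H$ takes at least $(\mathbf m_i(H)-o(1))K(\eps)$ balls of radius $\eps$. Any limit point of the measures in (b) then gives mass at least $\mathbf m_i(H)$ to the closed $5\delta$-neighbourhood of $H$. By (a), its total mass is $Z_i$. So it is within Prokhorov distance $5\delta$ of $\mathbf m_i$. Let $\delta\downarrow0$.
\end{pf}

\begin{pf}[Proof of (c)]
Let $\eps_j\downarrow0$. Define $\eps_j'<\eps_j<\eps_j''$ by $K(\eps_j')=K(\eps_j)+1$ and $K(\eps_j'')=K(\eps_j)-1$. Fix $L$ and $\beta$, and put $\theta=\beta/\sqrt{V(\eps_j)}$. Take either of the radii $\lfloor\eps_j'/h\rfloor$ and $\lfloor\eps_j''/h\rfloor$. Proposition \ref{p:shoot}(a) and \eqref{e:L} give an admissible value with
\[
\Lambda=K(\eps_j)\theta-\beta^2/2+o(1),
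\]
as first $n\to\infty$ and then $j\to\infty$.

By this and \eqref{e:err}, we can choose $L_j\to\infty$ slowly and $n_j\to\infty$ quickly so that Proposition \ref{p:clt} applies to both radii, with centring $K(\eps_j)$ and variance $V(\eps_j)$. We also take $n_j$ so large that, under the Skorokhod coupling and with probability at least $1-1/j$, both \eqref{e:sand} and $K(\eps_j)|\mass(\cC_i)-Z_i|\le1$ hold for all $i\le j$.

After normalization, the two outer terms of \eqref{e:sand} have the same limit law. Their difference is nonnegative, so it tends to $0$ in probability. This proves (c).
\end{pf}

\subsection{Proof of Theorem \ref{t:nr}}
We use sequence B. Let $S_n=\sum_jc_j^{(n)}\sim n^\rho$. The number of vertices that have arrived is a Poisson process of rate $S_n$ minus the number of repeated types. Up to time $T$, the latter has mean at most $T^2\sum_j(c_j^{(n)})^2=O(n^\eta)$. Since $\eta<\rho/2$ and $t_i^+$ is tight,
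\begin{equation}\label{e:size}
|\cC_i|=S_n\mass(\cC_i)+O_{\mathrm P}(n^{\rho/2}).
\end{equation}

\begin{pf}[Proof of (a)]
Fix $L$, $X$ and $\gamma$. Proposition \ref{p:shoot}(a) and \eqref{e:err} hold along every sequence $1\ll r_n\ll n^\eta$. So for large $n$, Lemma \ref{l:conc} applies with $Q=\kappa n^\rho r^{-\pi}$ to all integers $r\in[\omega_n/3,3n^\eta/\omega_n]$.

Apply it to the radii $\lceil(1+\gamma)^j\rceil$ in this range. The exceptional probabilities sum to $O(\omega_n^{-\pi/2})$. Interpolate by monotonicity, and use \eqref{e:size} and $\mass(\cC_i)\convd Z_i>0$. Then let $\gamma\downarrow0$ and $X\to\infty$.
\end{pf}

\begin{pf}[Proof of (b)]
Take $K_n=k_0$ and $V_n=\sigma^2\kappa q_n$. For fixed $L$, Proposition \ref{p:shoot} gives $K_n\sim\kappa q_n$ and condition (i) of Proposition \ref{p:clt}, while \eqref{e:err} gives condition (ii). These statements persist if $L=L_n\to\infty$ slowly enough.

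Apply Proposition \ref{p:clt} and set $\kappa_n=K_nr_n^\pi/S_n\to\kappa$. By \eqref{e:size}, replacing $K_n\mass(\cC_i)$ with $\kappa_nr_n^{-\pi}|\cC_i|$ costs $O_{\mathrm P}(r_n^{-\pi}n^{\rho/2})=o_{\mathrm P}(\sqrt{q_n})$.
\end{pf}

\begin{pf}[Proof of (c)]
Write $c\,\phi(cu)=c^2u-c(1-e^{-cu})$. The function $s\mapsto c(s)(1-e^{-c(s)u})$ is decreasing. So its sum over the positive integers differs from its integral by at most $\int_0^1c(s)ds$. With \eqref{e:lam} and the integral in \eqref{e:stable}, this gives, uniformly in $u\ge0$,
\[
\psi^{\vc}_{\lambda'}(\mu u)=bu^p-\lambda u+O(1).
\]
Dividing distances by $\mu$ corresponds to replacing $\psi(u)$ by $\psi(\mu u)$ in \eqref{e:KV}. Both $\psi^{\vc}_{\lambda'}(\mu u)$ and $bu^p-\lambda u$ are bounded perturbations of the regular function $\psi_L(\mu u)$.

By Lemma \ref{l:KV}(c), Theorem \ref{t:mc} therefore holds for $M_i^{\rm nr}(\lambda)$ with $\psi(u)=bu^p-\lambda u$. Substituting $u=K^{1/p}y$ in \eqref{e:KV} and using dominated convergence gives $K_\psi\sim\kappa\eps^{-\pi}$ and $V_\psi\sim\sigma^2K_\psi$.
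\end{pf}

\section{Open problems}\label{s:open}

Like \cite{BHS}, this paper does not treat entrance boundaries with a Brownian part. For these, $\psi'(z)$ is of order $z$, and the bound in Lemma \ref{l:repeat} has the same order as the fluctuations.

\begin{problem}
Find the fluctuations of the covering numbers when the entrance boundary has both hubs and a Brownian part.
\end{problem}

Our central limit theorems concern one radius at a time.

\begin{problem}
Describe the joint fluctuations at different radii, and decide whether $\cN(M_i,\eps)-Z_iK(\eps)$ obeys a law of the iterated logarithm.
\end{problem}

\end{document}
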